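\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\title[Jacobians with a single odd bad prime]{Endomorphism rings and Galois images of Jacobians with a single odd bad prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

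\begin{document}

\begin{abstract}
Fontaine and Abrashkin proved that a non-zero abelian variety over $\QQ$ has at least one prime of bad reduction. We show that for every odd prime $p$ there are absolutely simple Jacobians over $\QQ$ of arbitrarily large dimension whose only bad prime is $p$ and whose endomorphism ring is $\ZZ[\zeta_p]$. The curves are explicit. Along the way we obtain an open image theorem for a class of superelliptic Jacobians attached to polynomials which are soluble by radicals.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is an odd prime and $\zeta_m$ is a root of unity of order $m$. Given a number field $K$ and a monic square-free $f\in K[x]$ whose degree $n+1$ is prime to $p$, we write $C_f$ for the smooth projective curve with affine equation
$$y^p=f(x)$$
and $J_f$ for its Jacobian. It has dimension $(p-1)n/2$, and its ring $\End(J_f)$ of endomorphisms over $\bar K$ contains $\ZZ[\zeta_p]$.

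Zarhin \cite{Zar} proved that $\End(J_f)=\ZZ[\zeta_p]$ if $f$ has degree at least $5$ and symmetric or alternating Galois group. For suitably generic $f$, Garnek \cite{Gar} determined the $p$-adic Galois image up to its determinant. Katz \cite{Kat} combined superelliptic curves with Hilbert irreducibility to produce Galois representations with open image in $\GL_n(\ZZ_l)$. These methods do not keep the set of bad primes fixed as $n$ grows.

At least one bad prime is needed over $\QQ$, by Fontaine \cite{Fon} and Abrashkin \cite{Abr}. By Faltings \cite{Fal}, there are only finitely many abelian varieties of each dimension with good reduction outside $p$. The familiar examples of large dimension are factors of Fermat and modular Jacobians of $p$-power level, and for these the rank of the endomorphism ring is at least the dimension. Anderson and Ihara \cite{AI} constructed many more curves with good reduction outside $p$, and there are complete lists in low genus, such as that of Malmskog and Rasmussen \cite{MR}. To our knowledge, however, the following question has not been answered for any odd $p$: \emph{are there absolutely simple abelian varieties over $\QQ$, with good reduction outside $p$, of unbounded dimension and with endomorphism rings of bounded rank?}

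We show that the answer is yes for every odd $p$, even among Jacobians. Put $\lambda=1-\zeta_p$. The Tate module $T=T_p(J_f)$ is free of rank $n$ over $\ZZ_p[\zeta_p]$. We write $\SU(T)$ for the group of its $\ZZ_p[\zeta_p]$-linear automorphisms which have determinant $1$ and preserve the Weil pairing. The absolute Galois group of a field $F$ is written $G_F$.

\begin{theorem}
\label{main}
Let $m=p$ if $p\geq5$, and $m=9$ if $p=3$. Let $\Psi\in\ZZ[x]$ be the minimal polynomial of $2-\zeta_m-\zeta_m^{-1}$, let $N\geq pm$ be a power of $p$, and put
$$f(x)=(x-1)\Psi(x^N).$$
Then:
\begin{enumerate}
\item $C_f$ and $J_f$ have good reduction at every prime other than $p$.
\item $\End(J_f)=\ZZ[\zeta_p]$.
\item The image of $G_\QQ$ in $\Aut(T)$ contains every element of $\SU(T)$ which is congruent to $1$ modulo $\lambda^8$.
\end{enumerate}
In particular $J_f$ is absolutely simple. Its dimension is $(p-1)^2N/4$ if $p\geq5$, and $3N$ if $p=3$.
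\end{theorem}

Parts (2) and (3) are instances of Theorem \ref{general}, which treats polynomials $(x-1)h(x^N)$ over any number field.

\begin{example}
The first curve of the sequence is as follows for $p=3,5,7$.
\begin{center}
\begin{tabular}{c c c}
\hline
Bad prime & $\dim J_f$ & $C_f$\\[0.5ex]
\hline
$3$ & $81$ & $y^3=(x-1)(x^{81}-6x^{54}+9x^{27}-3)$\\
$5$ & $100$ & $y^5=(x-1)(x^{50}-5x^{25}+5)$\\
$7$ & $441$ & $y^7=(x-1)(x^{147}-7x^{98}+14x^{49}-7)$\\[1ex]
\hline
\end{tabular}
\end{center}
\end{example}

Part (3) also determines the $l$-adic images up to finite index.

\begin{corollary}
\label{ladic}
Let $f$ be as in Theorem \ref{main} and $n=\deg f-1$. Then $J_f$ satisfies the Mumford--Tate conjecture, and the derived group of its Mumford--Tate group is the full special unitary group of the $\QQ(\zeta_p)$-vector space $H_1(J_f,\QQ)$. If $\mathfrak l$ is a prime of $\ZZ[\zeta_p]$ above a prime $l\equiv1\bmod p$, then the representation
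$$G_{\QQ(\zeta_p)}\rightarrow\GL_n(\ZZ_l)$$
on the $\mathfrak l$-adic Tate module has open image and is unramified outside $pl$.
\end{corollary}

This gives representations of the kind found in \cite{Kat}, with a ramification set independent of $n$. Representations with open image and very little ramification have also been constructed without recourse to geometry, starting with Greenberg \cite{Gre}; see \cite{Ray} for a recent account.

When $p$ is regular, the one bad prime disappears after a finite extension.

\begin{corollary}
\label{regular}
Let $f$ be as in Theorem \ref{main} and suppose $p$ is regular. Then $J_f$ has potentially good reduction at $p$, and the reduction has $p$-rank zero.
\end{corollary}

\begin{remark}
Our dimensions form a sparse set, and our endomorphism rings are not trivial. We do not know whether $\ZZ[\zeta_p]$ can be replaced by $\ZZ$ for every odd $p$.
\end{remark}

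In Theorem \ref{main} the Galois group of $f$ over $\QQ(\zeta_p)$ is a $p$-group, so it acts unipotently on $J_f[\lambda]$. Nor are there auxiliary bad primes to supply elements of inertia. We therefore work with $J_f[\lambda^2]$, where Schaefer's descent map \cite{Sch} expresses the Galois action through $p$-th roots of the differences of the roots of $f$. We find a Galois element which rotates all the roots except $1$. Commutators with this element isolate the differences $1-\beta$ and lead to operators of rank two. We then move up the congruence filtration by taking further commutators. This last step is a standard device, used for hyperelliptic Jacobians by Yelton \cite{Yel} and for superelliptic ones by Garnek \cite{Gar}. The idea of extracting $p$-power roots to obtain many points whose differences are $p$-units is due to Anderson and Ihara \cite{AI}.

\section{Lower bounds on Galois images}

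In this section $f\in K[x]$ is monic and square-free of degree $n+1$, where $n$ is a positive multiple of $p$. Its set of roots is $\Omega$, and we put $J=J_f$ and $V=J[\lambda]$. A $\ZZ_p[\zeta_p]$-linear endomorphism of $T$ acts on $J[p^\infty]$, and it vanishes on $V$ exactly when it is divisible by $\lambda$.

For a closed subgroup $H\subseteq\SU(T)$ and $j\geq1$, let $H_j$ consist of the elements of $H$ congruent to $1$ modulo $\lambda^j$. The map $1+\lambda^jX\mapsto X|_V$ identifies $H_j/H_{j+1}$ with a subspace $\gr_jH$ of $\End_{\Fp}(V)$. Taking commutators gives
\begin{equation}
\label{bracket}
[\gr_iH,\gr_jH]\subseteq\gr_{i+j}H.
\end{equation}
For $j\geq2$ we have $(1+\lambda^jX)^p\equiv1+p\lambda^jX \bmod\lambda^{j+p}$, and therefore
\begin{equation}
\label{power}
\gr_jH\subseteq\gr_{j+p-1}H.
\end{equation}

If $\sigma\in G_{K(\zeta_p)}$ fixes $a\in\bar K^\times$, we define $\chi_\sigma(a)\in\Fp$ by $\sigma(a^{1/p})=\zeta_p^{\chi_\sigma(a)}a^{1/p}$. It is additive in both $\sigma$ and $a$, and $\chi_\sigma(-1)=0$.

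The curve $C_f$ has a single point $\infty$ at infinity. The space $V$ has dimension $n$ and is spanned by the classes $P_\alpha$ of $(\alpha,0)-\infty$ for $\alpha\in\Omega$, with the one relation $\sum P_\alpha=0$; see \cite[\S3]{Sch}. Let $(\varepsilon_\alpha)$ be the standard basis of $\Fp^\Omega$. Since $|\Omega|\equiv1\bmod p$, the map
$$P_\alpha\mapsto\varepsilon_\alpha-\sum_{\beta\in\Omega}\varepsilon_\beta$$
identifies $V$ with the space of vectors whose coordinates sum to zero. The dot product $(\ ,\ )$ is non-degenerate on $V$, and $(P_\alpha,P_\beta)=-1$ for $\alpha\neq\beta$. For $a,b\in V$ we let $a\otimes b$ be the operator $z\mapsto(b,z)a$, and put $a\wedge b=a\otimes b-b\otimes a$.

\begin{lemma}
\label{descent}
There is a constant $c\in\Fp^\times$ such that each $\sigma\in G_{K(\zeta_p,\Omega)}$ acts on $T$ as $1+\lambda X_\sigma$, where
$$X_\sigma|_V=c\sum_{\{\alpha,\beta\}}\chi_\sigma(\alpha-\beta)\,(\varepsilon_\alpha-\varepsilon_\beta)\otimes(\varepsilon_\alpha-\varepsilon_\beta)$$
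and the sum runs over the two-element subsets of $\Omega$.
\end{lemma}

\begin{proof}
As $\sigma$ commutes with $\ZZ[\zeta_p]$ and fixes $V$, it has the form $1+\lambda X_\sigma$. Write the Weil pairing $e_p$ additively, using $\zeta_p$. Multiplication by $p/\lambda$ identifies $J[p]/\lambda J[p]$ with $V$, and $V$ is the annihilator of $\lambda J[p]$ under $e_p$. Thus
$$\langle(p/\lambda)S,P\rangle=e_p(S,P)\qquad(S\in J[p],\ P\in V)$$
is a perfect pairing on $V$.

The space of ordered $(n+1)$-tuples of distinct complex numbers is connected, and the value of this pairing on the points attached to the first two entries is locally constant. Hence $\langle P_\alpha,P_\beta\rangle$ has the same value $\kappa$ for all $\alpha\neq\beta$. Because $\sum P_\alpha=0$, a bilinear form on $V$ is determined by its values on such pairs. So $\langle\ ,\ \rangle=-\kappa(\ ,\ )$ and $\kappa\neq0$.

The function $x-\beta$ has divisor $p(\beta,0)-p\infty$. For $F=K(\zeta_p,\Omega)$, evaluating it on divisors defines a homomorphism $\delta_\beta\colon J(F)\to F^\times/F^{\times p}$. We use two facts from \cite[Theorem 2.3 and \S3]{Sch}. First, $\delta_\beta(P_\alpha)=\alpha-\beta$ for $\alpha\neq\beta$. Second, for the appropriate sign convention for $e_p$, if $P\in J(F)$ and $pR=P$, then $e_p(\sigma R-R,P_\beta)=\chi_\sigma(\delta_\beta(P))$.

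Take $P=P_\alpha$. Then $(p/\lambda)(\sigma R-R)=X_\sigma P_\alpha$, so for $\alpha\neq\beta$ we get
$$(X_\sigma P_\alpha,P_\beta)=-\kappa^{-1}\chi_\sigma(\alpha-\beta).$$
The operator in the statement, with $c=\kappa^{-1}$, satisfies the same equations.
\end{proof}

Our next lemma is pure linear algebra. Let $\mathfrak k$ be the space of skew-adjoint operators on $V$, and $\mathfrak s$ the space of self-adjoint operators of trace zero. Then $\dim\mathfrak k+\dim\mathfrak s=n^2-1$. Fix $\alpha_0\in\Omega$, and put $\Theta=\Omega\setminus\{\alpha_0\}$. The vectors $v_\beta=\varepsilon_\beta-\varepsilon_{\alpha_0}$ for $\beta\in\Theta$ form a basis of $V$, with $(v_\beta,v_\beta)=2$ and $(v_\beta,v_{\beta'})=1$ for $\beta\neq\beta'$.

\begin{lemma}
\label{lie}
Suppose $\Theta$ is partitioned into at least three blocks, each with at least three elements. Let $\mathfrak m_1$ be the span of the operators
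$$S_{\beta\beta'}=v_\beta\otimes v_\beta-v_{\beta'}\otimes v_{\beta'}$$
with $\beta,\beta'$ in a common block, and let $\mathfrak m_{j+1}=[\mathfrak m_1,\mathfrak m_j]$. Then for $j\geq8$ the space $\mathfrak m_j$ contains $\mathfrak k$ if $j$ is even, and $\mathfrak s$ if $j$ is odd.
\end{lemma}

\begin{proof}
The Jacobi identity gives $[\mathfrak m_i,\mathfrak m_j]\subseteq\mathfrak m_{i+j}$. Let $\beta,\beta',\beta''$ be distinct elements of one block, with basis vectors $a,a',a''$. Let $\eta\neq\eta'$ lie in a second block, and put $e=v_\eta-v_{\eta'}$. Then $(e,e)=2$, and $e$ is orthogonal to $a,a',a''$. The identity $[u\otimes u,z\otimes z]=(u,z)\,u\wedge z$ shows that
$$(a-a'')\wedge e=[S_{\beta\beta''},S_{\eta\eta'}]\in\mathfrak m_2.$$
The operator $S=S_{\beta\beta'}$ is self-adjoint and kills $e$, so $[S,[S,z\wedge e]]=(S^2z)\wedge e$ for all $z\in V$. We have $S(a-a'')=a$ and $Sa=2a-a'$. Therefore $(2a-a')\wedge e\in\mathfrak m_4$. The same holds after any permutation of $a,a',a''$. Since
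$$a=(2a-a')-(2a''-a')+(2a''-a),$$
we find that $v_\beta\wedge e\in\mathfrak m_4$ for every $\beta$ outside the block of $\eta$.

Now let $\beta_1,\beta_2\in\Theta$ be arbitrary, and form $e$ from a block containing neither. Then
$$-2\,v_{\beta_1}\wedge v_{\beta_2}=[v_{\beta_1}\wedge e,\,v_{\beta_2}\wedge e]\in\mathfrak m_8,$$
so $\mathfrak k\subseteq\mathfrak m_8$. In particular, an operator commuting with $\mathfrak m_1$ commutes with every $u\wedge z$. It then preserves every plane in $V$, so it is a scalar.

It remains to see that $[\mathfrak m_1,\mathfrak k]\supseteq\mathfrak s$ and $[\mathfrak m_1,\mathfrak s]\supseteq\mathfrak k$. The trace form is non-degenerate on the self-adjoint operators and on $\mathfrak k$, and it satisfies $\tr([S,X]Y)=\tr(X[Y,S])$.

Let $Y$ be self-adjoint and orthogonal to $[\mathfrak m_1,\mathfrak k]$. For $S\in\mathfrak m_1$ the operator $[Y,S]$ lies in $\mathfrak k$ and is orthogonal to $\mathfrak k$, so it vanishes. Hence $Y$ is a scalar, and taking orthogonal complements gives the first inclusion.

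Let $Y\in\mathfrak k$ be orthogonal to $[\mathfrak m_1,\mathfrak s]$. Each $[Y,S_{\beta\beta'}]$ is self-adjoint and orthogonal to $\mathfrak s$, so it is a scalar. Its rank is at most $4$ and $n\geq9$, so it vanishes. Thus $Y$ is a skew-adjoint scalar, that is, $Y=0$. This gives the second inclusion.
\end{proof}

\begin{proposition}
\label{criterion}
Let $\Theta$ be partitioned as in Lemma \ref{lie}, and let $D$ be a closed subgroup of $G_{K(\zeta_p,\Omega)}$ whose image $H$ in $\Aut(T)$ lies in $\SU(T)$. Suppose that for any distinct $\beta,\beta'$ in a common block there is $\sigma\in D$ such that
$$\chi_\sigma(\alpha_0-\beta)=1,\qquad\chi_\sigma(\alpha_0-\beta')=-1,$$
and $\chi_\sigma$ vanishes on the difference of every other pair of roots. Then:
\begin{enumerate}
\item $H$ contains $\SU(T)_8$.
\item Every open subgroup of $H$ acts irreducibly on the $\QQ_p$-vector space $T\otimes\QQ_p$.
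\item $\End(J)=\ZZ[\zeta_p]$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{descent} we have $\mathfrak m_1\subseteq\gr_1H$, so $\mathfrak m_j\subseteq\gr_jH$ by \eqref{bracket}. Put $\mathfrak n_j=\mathfrak k$ for even $j$ and $\mathfrak n_j=\mathfrak s$ for odd $j$, and write $G=\SU(T)$. Lemma \ref{lie} gives
$$\mathfrak n_j\subseteq\gr_jH\subseteq\gr_jG\qquad(j\geq8).$$

The Rosati involution restricts to complex conjugation on $\ZZ[\zeta_p]$. Hence $G$ is a compact open subgroup of a special unitary group in $n$ variables for the quadratic extension $\QQ_p(\zeta_p)/\QQ_p(\zeta_p+\zeta_p^{-1})$. As a $p$-adic Lie group it has dimension $(n^2-1)(p-1)/2$. For large $r$, the logarithm shows that the congruence subgroup of $G$ of level $p^{r+1}$ has index $p^{\dim G}$ in that of level $p^r$. In other words
$$\sum_{r(p-1)\leq j<(r+1)(p-1)}\dim\gr_jG=(n^2-1)(p-1)/2.$$
The dimensions of the $\mathfrak n_j$ have the same sum, so $\gr_jG=\mathfrak n_j$ for all large $j$. Since $p-1$ is even, \eqref{power} now gives $\gr_jG\subseteq\mathfrak n_j$ for all $j\geq8$. Thus $\gr_jH=\gr_jG$ for $j\geq8$. As $H$ is closed, (1) follows.

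An open subgroup of $H$ has the same Lie algebra as $G$. Over $\bar\QQ_p$ this Lie algebra is a product of $(p-1)/2$ copies of $\mathfrak{sl}_n$, and $T\otimes\bar\QQ_p$ is the sum of their standard representations and of the duals of these. Since $n\geq3$, the $p-1$ summands are irreducible and pairwise non-isomorphic. So $T\otimes\QQ_p$ is semisimple, and its commutant has dimension $p-1$. The commutant is therefore the field $\QQ_p(\zeta_p)$, which proves (2).

Finally, $\End(J)\otimes\QQ_p$ acts faithfully on $T\otimes\QQ_p$ and commutes with an open subgroup of $H$. So $\End(J)$ has rank $p-1$. It contains the maximal order $\ZZ[\zeta_p]$ of $\QQ(\zeta_p)$, and (3) follows.
\end{proof}

We now turn to the polynomials for which the required Galois elements can be found. Let $h\in K[x]$ be monic of degree $d\geq1$, with distinct roots $t_1,\dots,t_d$, and put $k=K(\zeta_p,t_1,\dots,t_d)$. We call $h$ \emph{admissible} if both of the following hold:
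\begin{enumerate}[a)]
\item for some prime of $k$, with normalised valuation $v$, the numbers $v(t_i)$ are all equal to the same positive integer prime to $p$;
\item none of the elements $1-t_i$, and none of the $t_i/t_j$ with $i\neq j$, is a root of unity times a $p$-th power in $k$.
\end{enumerate}

Fix an admissible $h$, a power $N>1$ of $p$, and a root of unity $\xi$ of order $N$. By a) no $t_i$ equals $0$ or $1$, so $f=(x-1)h(x^N)$ is square-free. We take $\alpha_0=1$. Then $\Theta$ is the union of the sets $\Theta_i=\{\beta:\beta^N=t_i\}$. Put
$$M=k(\mu_{p^\infty}),\qquad F=M(\Theta).$$
The extension $F/M$ is abelian.

\begin{lemma}
\label{rotation}
\leavevmode
\begin{enumerate}
\item There is $\gamma\in G_M$ with $\gamma\beta=\xi\beta$ for all $\beta\in\Theta$.
\item For $i\neq j$ there is $\gamma_{ij}\in G_M$ which agrees with $\gamma$ on $\Theta_i$ and fixes $\Theta_j$ pointwise.
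\item The classes of $t_i$ and $1-t_i$ in $M^\times/M^{\times p}$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ be a power of $p$, and suppose $a\in k^\times$ equals $b^q$ with $b\in M$. We claim that $a$ is a root of unity times a $q$-th power in $k$. The group $\Gal(M/k)$ has a topological generator $s$, and $\eta\mapsto s(\eta)/\eta$ is a non-zero, hence surjective, endomorphism of $\mu_{p^\infty}$. So $s(b)/b=s(\eta)/\eta$ for some $\eta\in\mu_{p^\infty}$. Then $b/\eta\in k$ and $a=\eta^q(b/\eta)^q$, as claimed. In particular $q$ divides $v(a)$.

It follows from a) that if $\prod t_i^{a_i}\in M^{\times N}$, then $N$ divides $\sum a_i$. Thus $t_i\mapsto\xi$ defines a character of the subgroup of $M^\times/M^{\times N}$ generated by the $t_i$. Kummer theory gives (1).

The elements $t_i/t_j$ and $1-t_i$ have valuation zero, and by b) and the claim they are not $p$-th powers in $M$. Since $p\nmid v(t_i)$, the claim also shows that each of them is independent of $t_i$ in $M^\times/M^{\times p}$. This proves (3), and shows that $t_i$ and $t_j$ are independent. Hence $\Gal(M(\Theta_i,\Theta_j)/M)$ is all of $\mu_N\times\mu_N$, which proves (2).
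\end{proof}

\begin{lemma}
\label{relations}
Let $r\colon\Theta_i\to\Fp$ be a function such that $\prod_{\beta\in\Theta_i}(1-\beta)^{r(\beta)}$ is trivial in $F^\times/F^{\times p}$. Then $r$ is constant.
\end{lemma}

\begin{proof}
Put $M_i=M(\Theta_i)$. It is cyclic of degree $N$ over $M$, and $\gamma$ permutes $\Theta_i$ in a single cycle. We first show that the elements $1-\beta$ for $\beta\in\Theta_i$ are independent in $M_i^\times/M_i^{\times p}$. Their relations form a $\gamma$-stable subspace of $\Fp^{\Theta_i}$. If it were non-zero it would contain a non-zero $\gamma$-fixed vector, since $N$ is a power of $p$. Then $\prod(1-\beta)=1-t_i$ would be a $p$-th power in $M_i$. But the only subextension of $M_i/M$ of degree $p$ is $M(t_i^{1/p})$, so this contradicts Lemma \ref{rotation}(3).

Now lift the values of $r$ to integers, and write $a=\prod(1-\beta)^{r(\beta)}=b^p$ with $b\in F$. Let $s\in\Gal(F/M_i)$. Then $s(b)/b\in\mu_p$, and $s$ commutes with $\gamma$ on $F$, so $s$ fixes $\gamma(b)/b$. Thus $\gamma(a)/a$ is a $p$-th power in $M_i$. By the independence just proved, $r$ is $\gamma$-invariant.
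\end{proof}

\begin{theorem}
\label{general}
Let $h\in K[x]$ be admissible of degree $d$, let $N\geq p(d+1)$ be a power of $p$, and put $f=(x-1)h(x^N)$. Then:
\begin{enumerate}
\item The image of $G_K$ in $\Aut(T)$ contains $\SU(T)_8$.
\item Every open subgroup of this image acts irreducibly on $T\otimes\QQ_p$.
\item $\End(J_f)=\ZZ[\zeta_p]$.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Proposition \ref{criterion}, taking the $\mu_p$-orbits in $\Theta$ as blocks. Each has $p$ elements, and there are $dN/p\geq p$ of them because $N>p$. Let $D$ be the closure of the commutator subgroup of $G_M$. Since $F/M$ is abelian, $D\subseteq G_F$. Since $G_M$ commutes with $\ZZ[\zeta_p]$ and preserves the Weil pairing, $D$ acts through $\SU(T)$.

Let $W\subseteq\Fp^\Theta$ be the space of functions $\beta\mapsto\chi_\sigma(1-\beta)$, where $\sigma$ runs over those elements of $D$ for which $\chi_\sigma(\beta-\beta')=0$ for all distinct $\beta,\beta'\in\Theta$. It suffices to show that $W$ contains every function whose sum over each block is zero. For $g\in G_M$, $\sigma\in G_F$ and $a\in F^\times$ we have
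\begin{equation}
\label{conj}
\chi_{g^{-1}\sigma g}(a)=\chi_\sigma(ga).
\end{equation}
So $W$ is stable under the operators $\Delta_g\colon w\mapsto w\circ g-w$. These operators commute with one another and preserve each summand $U_i=\Fp^{\Theta_i}$ of $\Fp^\Theta$. Write $\Delta=\Delta_\gamma$.

For $\sigma\in G_F$ let $w_\sigma(\beta)=\chi_\sigma(1-\beta)$, and consider $\rho=\gamma^{-1}\sigma\gamma\sigma^{-1}\in D$. By \eqref{conj} we have $\chi_\rho(a)=\chi_\sigma(\gamma(a)/a)$. For $a=\beta-\beta'$ with $\beta,\beta'\in\Theta$, the quotient $\gamma(a)/a$ is $\xi$, which is a $p$-th power in $M$. So $\chi_\rho$ vanishes on all these differences, and $w_\rho=\Delta w_\sigma$ lies in $W$.

Fix $i$. By Kummer theory, the restrictions of the $w_\sigma$ to $\Theta_i$ make up the annihilator of the space of relations considered in Lemma \ref{relations}. They therefore include all functions with sum zero, that is, all of $\Delta U_i$. Hence the projection of $W$ to $U_i$ contains $\Delta^2U_i$. The operator $\prod_{j\neq i}\Delta_{\gamma_{ij}}$ kills $U_j$ for $j\neq i$ and acts as $\Delta^{d-1}$ on $U_i$. Applying it, we obtain
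$$W\supseteq\Delta^{d+1}U_i\supseteq\Delta^{N/p}U_i.$$
In characteristic $p$ we have $\Delta^{N/p}=\Delta_{\gamma^{N/p}}$, and the orbits of $\gamma^{N/p}$ are the blocks. So $\Delta^{N/p}U_i$ consists of the functions on $\Theta_i$ whose sum over each block is zero. As $i$ was arbitrary, the proof is complete.
\end{proof}

\begin{example}
The polynomial $h=x-3$ is admissible over $\QQ$ for every odd $p$, as one sees from the valuations above $3$ and $2$. So the Jacobian of $y^p=(x-1)(x^{p^r}-3)$ has endomorphism ring $\ZZ[\zeta_p]$ for all $r\geq2$.
\end{example}

\section{Curves with one bad prime}

From now on $m$, $\Psi$, $N$ and $f$ are as in Theorem \ref{main}. The roots of $\Psi$ are the numbers
$$t_a=2-\zeta_m^a-\zeta_m^{-a}=(1-\zeta_m^a)(1-\zeta_m^{-a}),\qquad a\in(\ZZ/m\ZZ)^\times/\{\pm1\}.$$

\begin{lemma}
\label{good}
The curve $C_f$ has good reduction at every prime $l\neq p$.
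\end{lemma}

\begin{proof}
Modulo a prime above $l$, the element $\zeta_m$ still has order $m$. In any field, the value of $2-z-z^{-1}$ determines $z$ up to inversion. It is $0$ only if $z=1$, and it is $1$ only if $z^6=1$. As $m\nmid6$, the reductions of the $t_a$ are distinct from each other and from $0$ and $1$. Since $l\nmid N$, it follows that $f$ is separable modulo $l$.

The affine curve $y^p=f(x)$ is thus smooth over $\ZZ_l$. Near infinity, the coordinates $u=1/x$ and $z=x^{n/p}/y$ give the equation $z^p\tilde f(u)=u$, where $\tilde f(u)=u^{n+1}f(1/u)$ has constant term $1$. This is smooth along $u=z=0$.
\end{proof}

\begin{lemma}
\label{admissible}
The polynomial $\Psi$ is admissible over $\QQ$.
\end{lemma}

\begin{proof}
Here $k=\QQ(\zeta_m)$. Let $v$ be the valuation at $\mathfrak p=(1-\zeta_m)$. Then $v(t_a)=2$ for all $a$, so condition a) holds. Note also that $v(p)\geq4$.

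Let $u$ be one of the elements in condition b), and suppose $u=\eta b^p$ with $b\in k$ and $\eta$ a root of unity. Since $u$ is real, $u^2=(b\bar b)^p$, so $u$ is itself a $p$-th power in $k$. We have $v(u)=0$ and the residue field of $\mathfrak p$ is $\Fp$. The binomial theorem then shows that $u$ is congruent to a rational integer modulo $\mathfrak p^3$.

After applying an element of $\Gal(k/\QQ)$, we may assume that $u=1-t_1$, or that $u=t_a/t_1$ with $1<a<m/2$ and $p\nmid a$. The number $t_a$ is a polynomial in $t_1$ with integer coefficients. Comparing the Taylor series of $2-2\cos a\theta$ and $2-2\cos\theta$ gives its first terms:
$$t_a=a^2t_1-\frac{a^2(a^2-1)}{12}\,t_1^2+\cdots.$$
If $p\geq5$, the integer $a^2(a^2-1)/12$ is prime to $p$ because $a\not\equiv0,\pm1\bmod p$. If $p=3$, then $a$ is $2$ or $4$, and this integer is $1$ or $20$.

In every case, then, $u\equiv c_0+c_1t_1\bmod\mathfrak p^3$ with $c_0,c_1\in\ZZ$ and $p\nmid c_1$. Comparing the two congruences for $u$ produces a rational integer of valuation $2$. This is impossible since $v(p)\geq4$.
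\end{proof}

The degree $d$ of $\Psi$ is less than $m$, so $N\geq pm\geq p(d+1)$. Theorem \ref{main} is now a consequence of Lemmas \ref{good} and \ref{admissible} and Theorem \ref{general}. We finish by deducing its two corollaries.

\begin{proof}[Proof of Corollary \ref{ladic}]
Let $\MT$ be the Mumford--Tate group of $J_f$, and $\mathbf G_l$ the identity component of the Zariski closure of the $l$-adic Galois image. The Mumford--Tate conjecture asserts that $\mathbf G_l=\MT_{\QQ_l}$. We use the following results, valid for any abelian variety over a number field.
\begin{enumerate}[(i)]
\item The group $\mathbf G_l$ is reductive \cite{Fal} and contained in $\MT_{\QQ_l}$ \cite{Del}.
\item These two groups have the same connected centre \cite[Theorem 1.3.1]{Vas}.
\item If they are equal for one prime $l$, they are equal for all \cite[Theorem 4.3]{LP}.
\item The Galois image contains an open subgroup of $\mathbf G_l(\QQ_l)$ \cite{Bog}.
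\end{enumerate}

Let $\mathbf S$ be the special unitary group of $H_1(J_f,\QQ)$, viewed as a group over $\QQ$. The group $\MT$ commutes with $\QQ(\zeta_p)$ and preserves the polarisation up to scalars, so its derived group lies in $\mathbf S$. By Theorem \ref{main}(3), $\mathbf G_p$ contains $\mathbf S_{\QQ_p}$. By (i), both $\mathbf G_p$ and $\MT_{\QQ_p}$ thus have derived group $\mathbf S_{\QQ_p}$. They are equal by (ii), and (iii) gives the conjecture for all $l$.

If $l\equiv1\bmod p$, then $l$ splits completely in $\QQ(\zeta_p)$. The $\mathfrak l$-adic Tate module is free of rank $n$ over $\ZZ_l$, and $\mathbf S_{\QQ_l}$ acts on the associated vector space through the whole of $\SL_n$. As $\MT$ contains the homotheties, $\mathbf G_l$ acts through the whole of $\GL_n$. The image is open by (iv), and it is unramified outside $pl$ by Lemma \ref{good}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{regular}]
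Put $E=\QQ(\zeta_p)$, and let $\Gamma$ be the image of $G_E$ in $\Aut(T)$. The roots of $f$ lie in $E(\zeta_N,t_a^{1/N}:a)$, which is a Galois $p$-extension of $E$. So $\Gamma$ acts on $J_f[\lambda]$ through a $p$-group, and $\Gamma$ is a pro-$p$ group.

Let $I\subseteq\Gamma$ be an inertia subgroup at the unique prime of $E$ above $p$. If $I\neq\Gamma$, then $I$ lies in an open normal subgroup of index $p$. By Lemma \ref{good}, this subgroup cuts out an everywhere unramified cyclic extension of $E$ of degree $p$, contradicting regularity. So $I=\Gamma$.

Let $L/\QQ_p(\zeta_p)$ be a finite extension over which $J_f$ has semistable reduction. The image of $G_L$ is open in $\Gamma$, so it acts irreducibly on $T\otimes\QQ_p$ by Theorem \ref{general}(2). On the other hand, consider the multiplicative part of the $p$-divisible group attached to the identity component of the N\'eron model. It gives a $G_L$-stable subspace whose dimension is the toric rank of the reduction plus the $p$-rank of its abelian part. This number is at most $\dim J_f$, so the subspace is proper. It is therefore zero, and both ranks vanish.
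\end{proof}

\begin{thebibliography}{MR16}

\bibitem[Abr87]{Abr} V.~A. Abrashkin, \emph{Galois modules of group schemes of period $p$ over the ring of Witt vectors}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{51} (1987), 691--736.

\bibitem[AI88]{AI} G.~Anderson and Y.~Ihara, \emph{Pro-$l$ branched coverings of $\mathbf P^1$ and higher circular $l$-units}, Ann. of Math. (2) \textbf{128} (1988), 271--293.

\bibitem[Bog80]{Bog} F.~A. Bogomolov, \emph{Sur l'alg\'ebricit\'e des repr\'esentations $l$-adiques}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{290} (1980), A701--A703.

\bibitem[Del82]{Del} P.~Deligne, \emph{Hodge cycles on abelian varieties}, in: Hodge cycles, motives, and Shimura varieties, Lecture Notes in Math. 900, Springer, 1982, 9--100.

\bibitem[Fal83]{Fal} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

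\bibitem[Fon85]{Fon} J.-M. Fontaine, \emph{Il n'y a pas de vari\'et\'e ab\'elienne sur $\ZZ$}, Invent. Math. \textbf{81} (1985), 515--538.

\bibitem[Gar24]{Gar} J.~Garnek, \emph{The ``exponential'' torsion of superelliptic Jacobians}, preprint, 2024.

\bibitem[Gre16]{Gre} R.~Greenberg, \emph{Galois representations with open image}, Ann. Math. Qu\'ebec \textbf{40} (2016), 83--119.

\bibitem[Kat19]{Kat} N.~M. Katz, \emph{A note on Galois representations with big image}, Enseign. Math. \textbf{65} (2019), 271--301.

\bibitem[LP95]{LP} M.~Larsen and R.~Pink, \emph{Abelian varieties, $l$-adic representations, and $l$-independence}, Math. Ann. \textbf{302} (1995), 561--579.

\bibitem[MR16]{MR} B.~Malmskog and C.~Rasmussen, \emph{Picard curves over $\QQ$ with good reduction away from $3$}, LMS J. Comput. Math. \textbf{19} (2016), 382--408.

\bibitem[Ray26]{Ray} A.~Ray, \emph{Galois representations ramified at one prime via relative deformation theory}, arXiv:2609.03954.

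\bibitem[Sch98]{Sch} E.~F. Schaefer, \emph{Computing a Selmer group of a Jacobian using functions on the curve}, Math. Ann. \textbf{310} (1998), 447--471.

\bibitem[Vas08]{Vas} A.~Vasiu, \emph{Some cases of the Mumford--Tate conjecture and Shimura varieties}, Indiana Univ. Math. J. \textbf{57} (2008), 1--75.

\bibitem[Yel17]{Yel} J.~Yelton, \emph{Boundedness results for $2$-adic Galois images associated to hyperelliptic Jacobians}, arXiv:1703.10917.

\bibitem[Zar04]{Zar} Yu.~G. Zarhin, \emph{The endomorphism rings of Jacobians of cyclic covers of the projective line}, Math. Proc. Cambridge Philos. Soc. \textbf{136} (2004), 257--267.

\end{thebibliography}

\end{document}
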